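\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}

\title[Branching of calibrated local stochastic volatility models]{Spontaneous branching of calibrated local stochastic volatility models with smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the McKean--Vlasov equation which calibrates a local stochastic volatility model can be ill-posed although all its coefficients are smooth. For every smooth non-degenerate local volatility, including the Black--Scholes one, we construct a one-factor variance $V_t=F(t,B_t)$ for which the equation has a continuum of strong solutions. Here $B$ is a Brownian motion, $F$ is smooth and bounded away from zero, and $V$ has bounded mean. The solutions produce the same call prices, agree up to a positive time and have pairwise different laws. The proof builds an error-correcting memory out of convex hull operations and runs it on a cascade of rare events.
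\end{abstract}

\maketitle
\frenchspacing

\section{Introduction}

Local stochastic volatility models are a standard tool for pricing exotic options, see \cite{Lipton} and \cite[Chap.~11]{GHL}. One chooses a variance process and multiplies it by a function of time and spot, which is tuned to reproduce the prices of all European calls. This procedure defines a model only if the tuning can be done in exactly one way.

In this article, we study the uniqueness half of this question. By the results of Dupire~\cite{Dupire} and Gy\"ongy~\cite{Gyongy}, calibration to a market with local volatility~$\sigma$ leads to the McKean--Vlasov equation
\begin{equation}\label{eq:intro}
  \d S_t=\sigma(t,S_t)\sqrt{\frac{V_t}{\E[V_t\,|\,S_t]}}\dd W_t,\qquad V_t=F(t,B_t),\qquad S_0=s_0,
\end{equation}
where $W$ and $B$ are Brownian motions, which we take to be independent. We prove that \textit{uniqueness fails for \eqref{eq:intro} within the class of smooth coefficients}. Given any smooth non-degenerate~$\sigma$, there is $F\in C^\infty$ with $F\geq 1/32$ and $\sup_t\E[V_t]<\infty$ such that \eqref{eq:intro} has a continuum of strong solutions. They coincide up to a time $t_*>0$ and the laws of the price processes are pairwise different. Thus the call prices and the variance process together do not determine the prices of path-dependent claims. The precise statement is Theorem~\ref{thm:main}. The branching is not caused by the deterministic start, since at time~$t_*$ both the price and the factor have smooth positive densities.

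For the \textit{unmodified} equation, existence and uniqueness are described as open in, e.g., \cite{JZ}, \cite{Bayer} and \cite{Mustapha}. Abergel and Tachet~\cite{AT} obtain short-time existence for the forward equation under a smallness condition. Jourdain and Zhou~\cite{JZ} prove existence for factors with finitely many values, under a condition on these values. Lacker, Shkolnikov and Zhang~\cite{LSZ} prove existence and uniqueness of stationary solutions for bounded variance in the presence of a confining drift. Well-posedness is also the subject of the recent preprint~\cite{MI}, which is based on mutual information.

For \textit{regularised} equations, existence is proved in~\cite{Djete}, and existence and uniqueness in \cite{Bayer} and \cite{Mustapha}. In the opposite direction, McKean--Vlasov equations with irregular coefficients can have several solutions, see \cite{Scheutzow} and \cite{BNP}. We know of no earlier example in which uniqueness for \eqref{eq:intro} fails with smooth coefficients and a regular diffusion factor.

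The mechanism is the following. The call prices prescribe how much expected local time $S$ has to accumulate at each level, and the scenarios for $V$ compete for it. If their variances are widely separated, they are served in order of priority, and the outcome is described by convex hulls of potential functions. Such hulls are familiar from the shadow measures of Beiglb\"ock and Juillet~\cite{BJ}, see \cite{BHN} and \cite{BHJ}. A single hull operation is non-expansive. We show that a sequence of them with changing priorities can amplify a difference, and can therefore copy one bit, with error correction, from an event to another event of twice the probability. Infinitely many such steps fit into a finite time interval, so a bit can enter the system from the tails of~$B$. The strategy of building a circuit that repeats itself across scales is known from other equations, notably from Tao's work~\cite{Tao} on an averaged Navier--Stokes equation.

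Our function $F$ is unbounded, time-dependent and strongly oscillating in the tails. The result rules out a uniqueness theorem based on smoothness, positivity and a bounded mean of the variance. It does not decide uniqueness for particular models such as those of Heston or Bergomi.

\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:notation} fixes the setting. In Section~\ref{sec:programs} the memory is constructed at the level of convex hulls. Section~\ref{sec:main} contains the construction of the variance process and the proof of the main result (Theorem~\ref{thm:main}). A maximum principle and a compactness result are proved in Appendix~\ref{sec:appendix}.

\section{Setting, Definitions and Assumptions}\label{sec:notation}

We write $\|\cdot\|$ for the supremum norm on $\R$, and primes for (distributional) derivatives in space. The \textit{potential} of a finite measure $\nu$ with finite first moment is the convex function $x\mapsto\frac12\int|x-y|\,\nu(\d y)$. Its second derivative is $\nu$. The centred normal law with variance~$s$ has density $\gamma_s$ and potential $G_s$, and we set $g:=\gamma_1$.

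Let $\mathcal X$ be the set of continuous $U\colon\R\to\R$ such that $U(x)-m|x|$ is bounded for some $m\geq0$. The \textit{convex hull} $\Gamma U$ of $U\in\mathcal X$ is its largest convex minorant. The map $\Gamma\colon\mathcal X\to\mathcal X$ is monotone and positively homogeneous, and $\|\Gamma U-\Gamma\tilde U\|\leq\|U-\tilde U\|$.

\subsection{The Market}

\begin{assumption}[Regularity of $\sigma$]\label{ass:sigma}
  Let $T>0$ and let $\varsigma\colon[0,T]\times\R\to(0,\infty)$ be smooth, bounded away from zero, and bounded together with each of its derivatives. Either $J=\R$ and $\sigma=\varsigma$, or $J=(0,\infty)$ and $\sigma(t,x)=x\varsigma(t,\log x)$. Moreover, $s_0\in J$.
\end{assumption}

Denote by $\rho(t,\cdot)$ the density at time $t$ of the local volatility model $\d X_t=\sigma(t,X_t)\dd W_t$, $X_0=s_0$, and by $C(t,\cdot)$ its potential. Put $\phi:=\frac12\sigma^2\rho$, and extend $\rho$ and $\phi$ by zero outside~$J$. Dupire's equation then reads $\partial_tC=\phi$.

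\begin{definition}
  Let $F$ be continuous and positive, and let $V_t=F(t,B_t)$ be integrable for all~$t$. A calibrated solution for $F$ is a continuous $J$-valued process $S$, adapted to a filtration $(\mathcal F_t)$ in which $(W,B)$ is a standard planar Brownian motion, which satisfies \eqref{eq:intro} on $[0,T]$ and has the marginal densities $\rho(t,\cdot)$. We write
  \[
    \lambda(t,x):=1/\E[V_t\,|\,S_t=x].
  \]
  The solution is strong if it is adapted to the augmented filtration of $(W,B)$.
\end{definition}

Note that $W$ remains a Brownian motion when $(\mathcal F_t)$ is enlarged by the $\sigma$-algebra $\mathcal F^B$ generated by the whole path of $B$. We may therefore condition on events in $\mathcal F^B$.

\subsection{Rescaling}\label{subsec:scaling}

Given $t_*\in(0,T/2]$, replace $S_t$, $W_t$ and $B_t$ by
\[
  \frac{S_{t_*t}-s_0}{\sigma(0,s_0)\sqrt{t_*}},\qquad \frac{W_{t_*t}}{\sqrt{t_*}}\qquad\text{and}\qquad\frac{B_{t_*t}}{\sqrt{t_*}}.
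\]
Equation \eqref{eq:intro} keeps its form. \textit{All proofs are written in these coordinates}, with the same symbols $\sigma,J,T,\rho,C,\phi$. In particular, $S_0=0$, $T\geq2$, and the time $t_*$ becomes the time $1$. Set $t_\circ:=1/100$. We use the following facts.
\begin{enumerate}
  \item[(M1)] $\rho$ is smooth and positive on $(0,T]\times J$. The quantities $\|\rho(t,\cdot)\|$, $\|\phi(t,\cdot)\|$ and $\|\partial_t\rho(t,\cdot)\|_{L^1}$ are bounded for $t\in[t_\circ,T]$.
  \item[(M2)] As $t_*\to0$, we have $\sigma\to1$ locally uniformly on $[0,2]\times\R$, $\rho(t,x)\to\gamma_t(x)$ locally uniformly on $(0,2]\times\R$, and $\phi(t,x)\to\gamma_t(x)/2$ uniformly on $[1,2]\times\R$. For small $t_*$ we also have $\sigma(t,x)\leq2(1+|x|)$ on $[0,2]\times J$.
\end{enumerate}
The claims on $\sigma$ hold because the original coefficient is Lipschitz. Those on the densities follow from the classical Gaussian estimates for fundamental solutions and their derivatives \cite[Chaps.~1 and~9]{Friedman}, applied in the variable $x$ or $\log x$, together with the convergence in law of the rescaled diffusion to Brownian motion.

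\section{An Error-Correcting Memory Built from Convex Hulls}\label{sec:programs}

This section is deterministic. We consider tuples $(U_1,\dots,U_N)\in\mathcal X^N$ and call their entries \textit{registers}.

\begin{definition}
  An instruction $(i_1,\dots,i_l;s)$ consists of distinct indices and an amount $s>0$. It replaces the listed registers by the functions $\hat U_{i_j}$ determined by
  \begin{equation}\label{eq:instruction}
    \hat U_{i_1}+\dots+\hat U_{i_j}=\Gamma\big(U_{i_1}+\dots+U_{i_j}+sg\big),\qquad j=1,\dots,l,
  \end{equation}
  and leaves the others unchanged.

  A program is a finite sequence of instructions together with initial values for the registers $i=2,\dots,N$. Each of them is either wide, $U_i=\mu_iG_1$, or narrow, $U_i=\mu_iG_{1/16}$, with $\mu_i>0$. Register $N$ is wide with $\mu_N=1$. The input is the initial value of register~$1$ and the output is the final value of register $N$.
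\end{definition}

Every instruction is Lipschitz with constant $2N$ for the distance $\max_i\|U_i-\tilde U_i\|$. The aim of this section is the following result. In part~(i) the mass is doubled while the error bound stays the same.

\begin{proposition}\label{prop:program}
  There are $\eps>0$, potentials $U_+,U_-$ of probability measures with $U_-(0)-U_+(0)=16\eps$, and programs $\Pi,\Pi_+,\Pi_-$ with the same initial values and the same sequence of amounts, such that for either sign:
  \begin{enumerate}
    \item[(i)] If the input $U$ is convex and $\|U-\frac12U_\pm\|\leq\eps$, then the output of $\Pi$ is within distance $\eps$ of $U_\pm$.
    \item[(ii)] For every input, the output of $\Pi_\pm$ is within distance $\eps$ of $U_\pm$.
  \end{enumerate}
\end{proposition}

\subsection{Localizing the Instructions}

To confine an instruction to an interval, we place heavy auxiliary registers at the top of its list. We first produce the required shapes. Call a function \textit{attainable} if it is a uniform limit of register values obtained by applying one instruction to two wide or narrow registers. By homogeneity, positive multiples of attainable functions are attainable.

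\begin{lemma}\label{lem:shapes}
  For every $r>0$ the function $H_r(x):=G_1(r\vee|x|)$ is attainable. Furthermore, there are $r_*>0$ and an attainable convex function $Z$ such that the restriction of $Z''$ to $(-r_*,r_*)$ is a positive multiple of $\delta_0$.
\end{lemma}

\begin{proof}
  Let $H\in\{G_1,G_{1/16}\}$, $\theta>0$ and $h:=H+\theta g$. The open set $O:=\{h>\Gamma h\}$ is bounded. Indeed, $h$ is even, convex on $[1,\infty)$ and strictly larger than $|x|/2$, and its tangent at $x$ converges to $y\mapsto y/2$ as $x\to\infty$. Hence this tangent lies below $h$ for large~$x$.

  Let $\hat G$ be the convex function obtained from $G_1$ by replacing it by its chord on every component of $O$. The instruction with amount $M\theta$, applied to the ordered pair $(MH,G_1)$, leaves
  \[
    Z_M:=\Gamma(Mh+G_1)-M\Gamma h
  \]
  in the second register. Outside $O$ we have $Z_M\leq G_1=\hat G$. On a component of $O$ the function $\Gamma h$ is affine, so $Z_M$ is convex there and again $Z_M\leq\hat G$. Conversely, for $\delta>0$ the set $\{\hat G-G_1\geq\delta\}$ is a compact subset of $O$. Thus $M\Gamma h+\hat G-\delta$ is a convex minorant of $Mh+G_1$ for large $M$, which gives $Z_M\geq\hat G-\delta$. So $\hat G$ is attainable.

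  Take $H=G_1$. For $x>0$ we have
  \[
    h'(x)=G_1'(x)\Big(1-\frac{\theta}{\kappa(x)}\Big),\qquad\text{where}\quad\kappa(x):=\frac{G_1'(x)}{xg(x)}=\int_0^1e^{x^2(1-u^2)/2}\dd u
  \]
  is strictly increasing. For $\theta=\kappa(r)$, the derivative $h'$ is negative on $(0,r)$, and positive and increasing on $(r,\infty)$. Hence $O=(-r,r)$ and $\hat G=H_r$.

  Now take $H=G_{1/16}$ and
  \[
    \theta:=\inf_{x>0}\frac{H(x)-H(0)}{g(0)-g(x)}.
  \]
  The quotient is positive, tends to $\infty$ as $x\to\infty$, and tends to $\gamma_{1/16}(0)/g(0)=4$ as $x\to0$. At $x=1$ it is less than $4$, because $H(1)-H(0)\leq1/2$ and $g(0)-g(1)>1/8$. So it has a smallest minimizer $r_*>0$. Then $h\geq h(0)$ on $\R$, and within $[-r_*,r_*]$ equality holds exactly at $0$ and $\pm r_*$. Therefore $(-r_*,0)$ and $(0,r_*)$ are components of $O$, and $Z:=\hat G$ has the required property.
\end{proof}

Fix $r:=r_*\wedge1$ and set
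\[
  O_0:=(-r/2,r/2),\qquad O_1:=(-r,0)\cup(0,r).
\]
For $\iota\in\{0,1\}$, let $\beta_\iota$ be $g$ minus its chord on each component of $O_\iota$, and zero elsewhere. Since $r\leq1$, the function $\beta_\iota$ is positive and concave on each component. For convex $U\in\mathcal X$, define $L_{\iota,s}U$ to be $U$ outside $O_\iota$ and, on the closure of each component, the largest convex minorant of $U+s\beta_\iota$ on that interval. We have $L_{\iota,s}U\geq U$ with equality on $\partial O_\iota$, so $L_{\iota,s}U$ is convex on $\R$.

\begin{lemma}\label{lem:local}
  Let $D_0:=H_{r/2}$ and $D_1:=Z+H_r$. For every $s>0$ there is $M>0$ such that, for $\iota\in\{0,1\}$ and all convex $U\in\mathcal X$,
  \[
    \Gamma(MD_\iota+U+sg)-\Gamma(MD_\iota+sg)=L_{\iota,s}U.
  \]
\end{lemma}

\begin{proof}
  The measure $D_\iota''$ vanishes on $O_\iota$, has an atom at each point of $\partial O_\iota$, and dominates $g(x)\dd x$ outside $\overline{O_\iota}$. Since $g''\geq-g$, the function $E:=MD_\iota+s(g-\beta_\iota)$ is convex for large~$M$. It is affine on the components of $O_\iota$.

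  Clearly $E+L_{\iota,s}U$ is a convex minorant of $E+U+s\beta_\iota=MD_\iota+U+sg$. If $\tilde E$ is another one, then $\tilde E-E\leq U$ outside $O_\iota$, and on the closure of each component $\tilde E-E$ is a convex minorant of $U+s\beta_\iota$. Hence $\Gamma(MD_\iota+U+sg)=E+L_{\iota,s}U$. Subtract the same identity for $U=0$ and use $L_{\iota,s}0=0$.
\end{proof}

Suppose that an instruction starts with an unused register containing $MH_{r/2}$, or with two unused registers containing $MZ$ and $MH_r$. By Lemma~\ref{lem:local}, it applies $L_{0,s}$ or $L_{1,s}$, respectively, to each partial sum of the remaining registers in its list, provided these are convex.

We say that a convex $U\in\mathcal X$ has \textit{state} $(a,b)$ if
\[
  U''=a\delta_0+\tfrac b2(\delta_{-r/2}+\delta_{r/2})\qquad\text{on }(-r,r).
\]

\begin{lemma}\label{lem:moves}
  Let $\theta>0$. For suitable amounts $s$, depending only on $\theta$, we obtain the following moves.
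  \begin{enumerate}
    \item[(S)] If $U$ is convex and $\theta$-Lipschitz, then $L_{1,s}$ replaces it by its chords on $[-r,0]$ and $[0,r]$. The result has state $(a(U),0)$, where $a(U):=(U(r)+U(-r)-2U(0))/r$.
    \item[(P$_\theta$)] $L_{0,s}$ maps state $(a,b)$ to state $(a-a\wedge\theta,\ b+a\wedge\theta)$.
    \item[(Q$_\theta$)] $L_{1,s}$ maps state $(a,b)$ to state $(a+\frac12(b\wedge\theta),\ b-b\wedge\theta)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each component of $O_\iota$ has length $r$. Let $\xi$ be its midpoint and $\tau$ the tent function on it with $\tau(\xi)=1$. By concavity, $\beta_\iota\geq\beta_\iota(\xi)\tau$. The chord of a $\theta$-Lipschitz function exceeds that function by at most $\theta r\tau$, so (S) holds for large $s$.

  Suppose that $U''=m\delta_\xi$ on the component. Then the chord is $U+\frac r4m\tau$, and
  \[
    L_{\iota,s}U=U+\tfrac r4m'\tau,\qquad m':=m\wedge\big(4s\beta_\iota(\xi)/r\big).
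  \]
  Indeed, the right-hand side is a convex minorant of $U+s\beta_\iota$, it is affine on both halves of the component, and no convex minorant is larger at $\xi$ or at the endpoints. Thus the mass $m'$ moves from $\xi$ in equal parts to the two endpoints. This gives (P$_\theta$) and (Q$_\theta$).
\end{proof}

\subsection{Amplifying a Signal}

\begin{proof}[Proof of Proposition~\ref{prop:program}]
  Let $U_+$ be the result of applying (S) to $G_1$. It has state $(a_*,0)$ with $a_*:=a(G_1)>0$. Let $U_-$ be the result of applying (P$_{a_*}$) to $U_+$, and put $\eps:=a_*r/64$. Then $U_-(0)-U_+(0)=a_*r/4=16\eps$ and $a(U_-)=a_*/2$.

  We first allow registers whose initial values are multiples of $Z$, $H_r$ and $H_{r/2}$, so that the moves of Lemma~\ref{lem:moves} are available. Applying (S) and then (P) to a wide register provides a fresh register whose state has both entries as large as we like.
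  \smallskip

  \textit{Reading.} Let $U$ be an input as in (i). It is convex and at bounded distance from $\frac12U_\pm$, hence $\frac14$-Lipschitz. Apply (S). Since $|a(U)-a(\frac12U_\pm)|\leq4\eps/r=a_*/16$, the resulting state is $(\frac38a_*+z,0)$ with
  \begin{equation}\label{eq:signal}
    a_*/16\leq\pm z\leq3a_*/16.
  \end{equation}
  Until the last instruction, all states will be affine functions of $z\in[-3a_*/16,3a_*/16]$. We call their derivatives in $z$ \textit{slopes}.
  \smallskip

  \textit{Transfers.} Apply (P$_\theta$) to an ordered pair of registers, the donor and the recipient, with first entries $a$ and $\tilde a$. Choose $\theta$ independent of $z$ with $a\leq\theta$ for all $z$, and suppose that $\tilde a\geq\theta$ for all $z$. The move acts on partial sums, so the donor moves the mass $a$ and the recipient moves $\theta-a$. We call this a P-transfer, and define a Q-transfer in the same way with the second entries. If the donor has slope $(p,q)$, the effect is:
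  \[
    \begin{array}{c|c|c}
      &\text{new slope of the donor}&\text{added to the slope of the recipient}\\ \hline
      \text{P-transfer}&(0,\ p+q)&(p,\ -p)\\
      \text{Q-transfer}&(p+q/2,\ 0)&(-q/2,\ q)
    \end{array}
  \]
  A P-transfer from the input to a fresh register gives that register the slope $(1,-1)$.
  \smallskip

  \textit{Amplification.} Let $\mathsf X$ be a register with slope $(1,-1)$ and let $\mathsf Y,\mathsf Y',\mathsf Z$ be fresh registers. Perform the following five transfers.
  \[
    \begin{array}{c|c|c|c}
      \text{transfer}&\text{slope of }\mathsf X&\text{slope of }\mathsf Y&\text{slope of }\mathsf Z\\ \hline
      \text{Q from $\mathsf X$ to $\mathsf Y$}&(1/2,0)&(1/2,-1)&(0,0)\\
      \text{P from $\mathsf Y$ to $\mathsf Z$}&(1/2,0)&(0,-1/2)&(1/2,-1/2)\\
      \text{P from $\mathsf X$ to $\mathsf Z$}&(0,1/2)&(0,-1/2)&(1,-1)\\
      \text{Q from $\mathsf X$ to $\mathsf Y'$}&(1/4,0)&(0,-1/2)&(1,-1)\\
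      \text{P from $\mathsf X$ to $\mathsf Z$}&(0,1/4)&(0,-1/2)&(5/4,-5/4)
    \end{array}
  \]
  Each $\theta$ is dictated by the donor alone. Hence the conditions on the recipients hold if we choose first $\mathsf Y$, and then $\mathsf Y'$ and $\mathsf Z$, large enough. This cycle multiplies the slope by $5/4$. After thirteen cycles we have a register $\mathsf A$ with first entry $\alpha+(5/4)^{13}z$ for some constant $\alpha$. As $(5/4)^{13}>16$, \eqref{eq:signal} shows that this entry is at least $\alpha+a_*$ in the case $+$ and at most $\alpha-a_*$ in the case $-$. Entries are non-negative, so $\alpha\geq a_*$.
  \smallskip

  \textit{Writing.} Apply (S) to register $N$, which turns it into $U_+$. Finally apply (P$_\alpha$) to the ordered pair $(\mathsf A,N)$. In the case $+$, register $\mathsf A$ supplies the whole mass $\alpha$ and the output is $U_+$. In the case $-$, the two first entries add up to at most $\alpha$. Both are moved completely and the output is $U_-$. This defines $\Pi$.

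  Define $\Pi_+$ by deleting $N$ from the list of the last instruction, and $\Pi_-$ by deleting $\mathsf A$ from it. Their outputs are $U_+$ and $U_-$, whatever the input.
  \smallskip

  It remains to remove the inadmissible initial values. By Lemma~\ref{lem:shapes}, each can be approximated by one preliminary instruction involving one additional register. The subsequent instructions are fixed and Lipschitz. Sufficiently good approximations therefore change the three outputs by at most $\eps$, uniformly in the input. Renumbering the registers so that the output comes last completes the proof.
\end{proof}

\section{A Non-Uniqueness Result for Calibration with Smooth Coefficients}\label{sec:main}

We now state the main result, in the original coordinates.

\begin{theorem}\label{thm:main}
  There is $f\in C^\infty([0,\infty)\times\R)$ with $f\geq1/32$, $f(t,\cdot)=1$ for $t\notin(1/100,2)$ and $\sup_t\E[f(t,B_t)]<\infty$ which has the following property. Let $\sigma$ and $s_0$ satisfy Assumption~\ref{ass:sigma}. Then, for all sufficiently small $t_*>0$, equation \eqref{eq:intro} with
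  \[
    V_t=f\big(t/t_*,\,B_t/\sqrt{t_*}\big)
  \]
  has a family of strong calibrated solutions $(S^u)_{u\in[0,1]}$ such that
  \begin{enumerate}
    \item[(i)] any two of them are indistinguishable on $[0,t_*]$,
    \item[(ii)] their laws on $C([0,2t_*])$ are pairwise different.
  \end{enumerate}
\end{theorem}

\begin{remark}
  At time $t_*/100$ the price and the factor are independent and have smooth densities. Starting the equation there gives non-uniqueness for a smooth initial law. If $J=\R$ and $\sigma$ is constant, then the rescaled market does not depend on $t_*$, so every $t_*\leq T/2$ is allowed.
\end{remark}

There are two difficulties. The equation follows the instructions of Section~\ref{sec:programs} only approximately, and the cascade has no first step at which a bit could be written. The proof has three parts:
\begin{itemize}
  \item In Section~\ref{subsec:variance} we define $f$, and bounded approximations $f^{n,\pm}$ in which a bit is written at step $n$.
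  \item In Section~\ref{subsec:running} we show that every calibrated solution for $f^{n,\pm}$ preserves this bit.
  \item In Section~\ref{subsec:proof} we let $n\to\infty$.
\end{itemize}

\subsection{Constructing the Variance}\label{subsec:variance}

Fix the programs of Proposition~\ref{prop:program}, let $\Theta$ be the sum of their amounts, and put $\mu_1:=1/2$ and $\bar\mu:=2\sum_i\mu_i$. The letter $c$ denotes constants that depend only on these programs. The construction has three large parameters $K$, $y_0$ and $k_0$, chosen in this order. Set $\eta:=K^{-N}$.

The time interval $[0,1]$ serves to prepare the narrow registers. Choose a smooth $v\colon[0,\infty)\to[1/32,1]$ with $v=1$ outside $(t_\circ,1)$ and $\int_0^1v(t)\dd t=1/16$. Choose a smooth $\zeta\colon\R\to[0,1]$ with $\zeta=1$ on $(-\infty,-y_0-1]$ and $\zeta=0$ on $[-y_0,\infty)$. Let
\[
  f_0(t,y):=1-(1-v(t))\zeta(y).
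\]

Put $\kappa_k:=2^{-k}$ and $t_k:=1+2\Theta\kappa_k$. \textit{Stage} $k\geq k_0$ is the time interval $[t_k,t_{k-1}]$, of length $2\Theta\kappa_k$. It is followed by stage $k-1$. For $2\leq i\leq N$ choose disjoint open intervals $I_{k,i}$ with
\[
  \P(B_1\in I_{k,i})=(1+\eta)\mu_i\kappa_k.
\]
They are to lie in $\{y>0:\bar\mu\kappa_k<\P(B_1>y)<2\bar\mu\kappa_k\}$ if register $i$ is wide, and in the mirror image of this set if it is narrow. Intervals with different $k$ are then disjoint, and they tend to infinity with $k$. Let $I'_{k,i}$ be the set of points at distance at least $\kappa_k^{1/4}$ from the complement of $I_{k,i}$. We take $k_0$ so large that $t_{k_0-2}\leq2$ and that no interval meets $[-y_0,y_0]$.

\begin{lemma}\label{lem:events}
  If $k_0$ is large enough, then for $k\geq k_0$ and $2\leq i\leq N$ there are events $A_{k,i}\in\mathcal F^B$ of probability $\mu_i\kappa_k$ such that:
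  \begin{enumerate}
    \item[(i)] On $A_{k,i}$ and for all $t\leq1$, $f_0(t,B_t)$ equals $1$ if $i$ is wide, and $v(t)$ if $i$ is narrow.
    \item[(ii)] On $A_{k,i}$ we have $B_t\in I'_{k,i}$ for all $t\in[1,t_{k-2}]$.
    \item[(iii)] $\P(\{B_t\in I_{k,i}\}\setminus A_{k,i})\leq2\eta\mu_i\kappa_k$ for all $t\in[1,t_{k-2}]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  As $k\to\infty$, the probability that $B$ moves by more than $\kappa_k^{1/4}$ during $[1,t_{k-2}]$ is $o(\kappa_k)$. Within distance $2\kappa_k^{1/4}$ of $I_{k,i}$ the density of $B_1$ is $O(\sqrt k\kappa_k)$. So the probability that $B_1$ is within this distance of an endpoint is $o(\kappa_k)$ as well. Given $B_1=y$, the Brownian bridge stays above $-y_0$ with probability tending to one as $y\to\infty$. As $y\to-\infty$, it stays below $-y_0-1$ on $[t_\circ,1]$ with probability tending to one.

  Hence both $\{B_t\in I_{k,i}\}$ and the event described in (i) and (ii) have probability $(1+\eta+o(1))\mu_i\kappa_k$, uniformly in $t\in[1,t_{k-2}]$. Let $A_{k,i}$ be any subset of the latter event of probability $\mu_i\kappa_k$.
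\end{proof}

Choose $\psi_{k,i}\in C_c^\infty(I_{k,i})$ with values in $[0,1]$ and equal to $1$ on $I'_{k,i}$. The input of a stage is the output of the preceding one:
\[
  I_{k,1}:=I_{k+1,N},\qquad\psi_{k,1}:=\psi_{k+1,N},\qquad A_{k,1}:=A_{k+1,N}.
\]
Then $\P(A_{k,1})=\mu_1\kappa_k$. Throughout stage $k$, property (iii) holds for $i=1$ as well, and $\psi_{k,1}(B_t)=1$ on $A_{k,1}$. The events $A_{k,1},\dots,A_{k,N}$ are disjoint.

Divide stage $k$ into consecutive \textit{slots}, one of length $2\kappa_ks$ for each instruction $\pi=(i_1,\dots,i_l;s)$ of $\Pi$. Let $\chi_{k,\pi}$ be smooth, $[0,1]$-valued, supported in the interior of the slot, and equal to $1$ on a subinterval of length $2\kappa_k(1-\eta)s$, which we call its \textit{plateau}. Define
\begin{equation}\label{eq:f}
  f_k(t,y):=\frac1{\kappa_k}\sum_{\pi=(i_1,\dots,i_l;s)}\chi_{k,\pi}(t)\sum_{j=1}^lK^{l+1-j}\psi_{k,i_j}(y),\qquad f:=f_0+\sum_{k\geq k_0}f_k.
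\end{equation}
The series is locally finite in $y$, so $f$ is smooth. Clearly $f\geq1/32$, and Lemma~\ref{lem:events} gives $\E[f(t,B_t)]\leq1+cK^N$.

For $n\geq k_0$ define $f_n^\pm$ like $f_n$, but with $\Pi_\pm$ in place of $\Pi$, and set
\[
  f^{n,\pm}:=f_0+\sum_{k_0\leq k<n}f_k+f_n^\pm.
\]
These functions are smooth and bounded. On any bounded set of $y$ they coincide with $f$ for large $n$. Each $F\in\{f,f^{n,\pm}\}$ equals $f_0$ for $t\leq1$, equals $1$ for $t\geq2$, and satisfies
\begin{equation}\label{eq:fbound}
  1\leq F(t,y)\leq\frac{cK^N}{t-1},\qquad 1<t\leq2.
\end{equation}

\subsection{Calibrated Solutions Execute the Programs}\label{subsec:running}

Let $S$ be a calibrated solution for one of the functions $f^{n,\pm}$. For $A\in\mathcal F^B$ set
\[
  U_A(t,x):=\tfrac12\E\big[|S_t-x|\1_A\big].
\]
We abbreviate $U_A(t):=U_A(t,\cdot)$, which is a convex element of $\mathcal X$. Apply It\^o's formula to the potential of a test function, multiply by $\1_A$ and take expectations. This gives the first of the identities
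\begin{equation}\label{eq:flux}
  \partial_tU_A=\phi\,\frac{\E[V_t\1_A\,|\,S_t=x]}{\E[V_t\,|\,S_t=x]},\qquad U_A''=\rho\,\P(A\,|\,S_t=x),
\end{equation}
and the second holds by definition. In particular, $0\leq\partial_tU_A\leq\phi$.

\begin{lemma}\label{lem:initial}
  If $y_0$ is large (depending only on $K$) and $t_*$ is small, then for all $k\geq k_0$ and $2\leq i\leq N$ the function $U_{A_{k,i}}(1)/\P(A_{k,i})$ is within distance $\eta$ of $G_1$ if $i$ is wide, and of $G_{1/16}$ if $i$ is narrow. The thresholds depend neither on $n$ nor on the solution.
\end{lemma}

\begin{proof}
  For $t\leq1$ we have $1\leq\lambda\leq32$ and
  \[
    \int_0^1\!\!\int\Big(1-\frac1\lambda\Big)\rho\dd x\dd t=\int_0^1\E[1-V_t]\dd t\leq\P\Big(\min_{t\leq1}B_t<-y_0\Big).
  \]
  By (M2), for fixed $R$ the norm $\omega_R$ of $\sigma^2\lambda-1$ in $L^2([0,1]\times[-R,R])$ can be made arbitrarily small by taking $y_0$ large, independently of $\sigma$, and then $t_*$ small.

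  Work under $\P(\,\cdot\,|A_{k,i})$. On $[0,1]$ the process $V$ is then a deterministic function, $1$ or $v$, and $Y:=\int_0^1\sqrt{V_t}\dd W_t$ is centred normal with variance $1$ or $1/16$. Let $\tau_R$ be the exit time of $S$ from $(-R,R)$. Up to $1\wedge\tau_R$, the diffusion coefficient of $S$ lies between two positive absolute constants once $t_*$ is small. For such a process, Krylov's estimate \cite[Sec.~2.2]{Krylov} states that $\E\int_0^{1\wedge\tau_R}|h(t,S_t)|\dd t\leq c_R\|h\|_{L^2([0,1]\times[-R,R])}$. Therefore
  \[
    \E\Big[\Big(S_{1\wedge\tau_R}-\int_0^{1\wedge\tau_R}\sqrt{V_t}\dd W_t\Big)^2\Big]\leq\E\int_0^{1\wedge\tau_R}|\sigma^2\lambda-1|(t,S_t)\dd t\leq c_R\,\omega_R.
  \]
  The volatility of $S$ is at most $2\sqrt{32}(1+|S_t|)$, so $\E[\sup_{t\leq1}S_t^2]\leq c$. Hence $\E|S_1-Y|\leq(c_R\omega_R)^{1/2}+c/R$. The potentials of the laws of $S_1$ and $Y$ differ by at most $\frac12\E|S_1-Y|$. Choose first $R$ and then $y_0$ and $t_*$.
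\end{proof}

By (M2), if $k_0$ is large (independently of $\sigma$) and $t_*$ is small, then
\begin{equation}\label{eq:phi}
  \|\phi(t,\cdot)-g/2\|\leq\eta,\qquad t\in[1,t_{k_0-1}].
\end{equation}
We assume this from now on, together with the conclusion of Lemma~\ref{lem:initial} and the bound $\sigma\leq2(1+|x|)$. In stage $k$ the role of the registers is played by
\[
  R_i(t):=\kappa_k^{-1}U_{A_{k,i}}(t),\qquad i=1,\dots,N.
\]

\begin{lemma}\label{lem:idle}
  If $V=1$ on $A_{k,i}$ throughout $[t,t']\subset[1,t_{k-1}]$, then $\|R_i(t')-R_i(t)\|\leq c\sqrt{\kappa_k}$.
\end{lemma}

\begin{proof}
  Write $A=A_{k,i}$. After time $1$ we have $V\geq1$ and thus $\lambda\leq1$. On $A$, the volatility of $S$ during $[t,t']$ is therefore at most $2(1+|S|)$. By Gronwall's lemma, applied conditionally on $\mathcal F_t\vee\mathcal F^B$,
  \[
    \E\big[|S_{t'}-S_t|\1_A\big]\leq c\sqrt{t'-t}\;\E\big[(1+|S_t|)\1_A\big].
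  \]
  By Lemma~\ref{lem:initial}, \eqref{eq:flux} and \eqref{eq:phi}, $\E[|S_t|\1_A]=2U_A(t,0)\leq2U_A(1,0)+c(t-1)\leq c\kappa_k$. Since $t'-t\leq c\kappa_k$, the claim follows.
\end{proof}

The next lemma links the equation to the convex hulls. It needs no regularity of $\lambda$.

\begin{lemma}\label{lem:execute}
  Let $k_0\leq k\leq n$ and consider the slot of an instruction in stage $k$. The tuple $(R_i)$ at the end of the slot differs by at most $c(K^{-1/4}+\sqrt{\kappa_k})$ from the result of applying the instruction to the tuple at the beginning of the slot.
\end{lemma}

\begin{proof}
  Let the instruction be $(i_1,\dots,i_l;s)$ and write $\kappa=\kappa_k$. Registers outside the list are covered by Lemma~\ref{lem:idle}. Outside the plateau $[t,t']$, all registers change by at most $c\eta$, by \eqref{eq:flux} and \eqref{eq:phi}. Fix $j\leq l$ and put
  \[
    A:=A_{k,i_1}\cup\dots\cup A_{k,i_j},\qquad E:=\Gamma\big(U_A(t)+\kappa(1-\eta)sg\big).
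  \]
  Since $U_A$ is additive in $A$, $\Gamma$ is non-expansive and $\eta\leq K^{-1/4}$, it suffices to prove that
  \begin{equation}\label{eq:goal}
    \|U_A(t')-E\|\leq c\kappa K^{-1/4}.
  \end{equation}

  By \eqref{eq:flux} and \eqref{eq:phi}, the function $U_A(t')-2\kappa s\eta$ is a convex minorant of $U_A(t)+\kappa(1-\eta)sg$. Hence $U_A(t')\leq E+2\kappa s\eta$.

  For the lower bound, define for $u\in[t,t']$
  \[
    \underline U(u):=U_A(t)+\frac{u-t}{t'-t}\big(E-U_A(t)\big)-\eta(u-t),\qquad w:=\underline U-U_A.
  \]
  The function $\underline U(u)$ is convex. As $0\leq E-U_A(t)\leq(t'-t)g/2$, we have $\partial_u\underline U\leq g/2-\eta\leq\phi$. Consequently
  \[
    \partial_uw\leq\phi-\partial_uU_A,\qquad-w''\leq U_A'',\qquad w(t,\cdot)=0,\qquad w\leq\kappa sg.
  \]

  On the plateau, $V\geq\underline v:=K^{l+1-j}/\kappa$ on $A$. Thus $\P(A\,|\,S_u=x)\leq\E[V_u\,|\,S_u=x]/\underline v$, and \eqref{eq:flux} yields
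  \[
    (\phi-\partial_uU_A)\,U_A''\leq\frac{\phi\,\rho}{\underline v}\,\E[V_u\1_{A^c}\,|\,S_u=x].
  \]
  In $\E[V_u\1_{A^c}]$, the term $f_0$ of \eqref{eq:f} contributes at most $1$. The terms with indices $i_1,\dots,i_j$ contribute at most $cK^l\eta\leq c$ by Lemma~\ref{lem:events}~(iii). The remaining terms contribute at most $cK^{l-j}$. It follows that
  \[
    \int_t^{t'}\!\!\int(\phi-\partial_uU_A)\,U_A''\dd x\dd u\leq c\kappa\,\frac{K^{l-j}}{\underline v}=\frac{c\kappa^2}{K}.
  \]
  Apply Lemma~\ref{lem:ABP} with $R=\sqrt K$, and use $w\leq\kappa sg(R)$ for $|x|\geq R$. We obtain
  \[
    w\leq\kappa sg(\sqrt K)+c\kappa K^{-1/4}\leq c\kappa K^{-1/4}\qquad\text{on }[t,t']\times\R.
  \]
  For $u=t'$ this is the missing half of \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:memory}
  The parameters $K$, $y_0$ and $k_0$ can be chosen independently of $\sigma$ and $s_0$ so that the following holds for all small $t_*$. For every $n\geq k_0$, every calibrated solution for $f^{n,\pm}$ satisfies
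  \begin{equation}\label{eq:memory}
    \big\|\kappa_k^{-1}U_{A_{k,N}}(t_{k-1})-U_\pm\big\|\leq2\eps,\qquad k_0\leq k\leq n.
  \end{equation}
\end{proposition}

\begin{proof}
  For $i\geq2$ we have $V=1$ on $A_{k,i}$ throughout $[1,t_k]$. By Lemmas~\ref{lem:initial} and~\ref{lem:idle}, $R_i(t_k)$ is within distance $c(\eta+\sqrt{\kappa_k})$ of the initial value prescribed by the programs. By Lemma~\ref{lem:execute} and the Lipschitz property of instructions, $R_N(t_{k-1})$ is therefore within distance $c(K^{-1/4}+\sqrt{\kappa_{k_0}})$ of the exact output of the program of stage $k$ for the input $R_1(t_k)$. Choose $K$, $y_0$ and $k_0$ so that this bound is at most $\eps$ and all earlier requirements are met.

  Stage $n$ runs $\Pi_\pm$, so \eqref{eq:memory} holds for $k=n$ by Proposition~\ref{prop:program}~(ii). Suppose that it holds for $k+1$. Then the input of stage $k$,
  \[
    R_1(t_k)=\tfrac12\kappa_{k+1}^{-1}U_{A_{k+1,N}}(t_k),
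  \]
  is convex and within distance $\eps$ of $\frac12U_\pm$. Proposition~\ref{prop:program}~(i) gives \eqref{eq:memory} for $k$.
\end{proof}

\subsection{From a Stored Bit to a Continuum of Solutions}\label{subsec:proof}

We use the lattice models of Appendix~\ref{subsec:lattice}. They depend continuously on the variance function, and their limit points are strong calibrated solutions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The properties of $f$ were checked in Section~\ref{subsec:variance}. For a lattice model or a calibrated solution put
  \[
    \Psi:=\frac1{2\kappa_{k_0}}\E\big[|S_{t_{k_0-1}}|\1_{A_{k_0,N}}\big].
  \]
  This quantity converges along the convergent sequences of Lemma~\ref{lem:compact}, because the law of $B$ is fixed and the marginals of the lattice models are uniformly integrable.

  Fix $n$. By Lemma~\ref{lem:compact} and Proposition~\ref{prop:memory}, the lattice models for $f^{n,\pm}$ satisfy $|\Psi-U_\pm(0)|<3\eps$ once the grid is large and fine enough. Choose such grids $\Lambda_n$, exhausting $J$ and with mesh tending to zero. For $z\in[0,1]$ consider the lattice model on $\Lambda_n$ for
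  \[
    F^{n,z}:=(1-z)f^{n,+}+zf^{n,-}.
  \]
  The restriction of its function $\lambda$ to $t\leq1$ does not depend on $z$. Passing to a subsequence, we may assume that these restrictions converge weakly in $L^2_{\mathrm{loc}}$.

  Let $u\in[0,1]$. Since $U_-(0)=U_+(0)+16\eps$, the intermediate value theorem provides $z_n$ for which
  \begin{equation}\label{eq:value}
    \Psi=U_+(0)+(3+10u)\eps.
  \end{equation}
  The functions $F^{n,z_n}$ converge to $f$ locally uniformly, and they satisfy \eqref{eq:log} by \eqref{eq:fbound}. Lemma~\ref{lem:compact} yields a strong calibrated solution $S^u$ for $f$ which satisfies \eqref{eq:value}. We realize all these solutions with the same $(W,B)$. Their functions $\lambda^u$ agree for $t\leq1$, so (i) follows from the pathwise uniqueness in Lemma~\ref{lem:compact}.
  \smallskip

  To prove (ii), let $u\neq u'$. By \eqref{eq:value} and pathwise uniqueness, $\lambda^u$ and $\lambda^{u'}$ differ on a subset of $(1,2)\times J$ of positive measure. Both are continuous in $x$ for almost all $t$. After exchanging $u$ and $u'$ if necessary, there are therefore an open interval $I\subset J$ and a set $\mathcal T\subset(1,2)$ of positive measure such that $\lambda^{u'}<\lambda^u$ on $\mathcal T\times I$.

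  Since $V\geq1$ after time $1$, almost every path of $S^u$ has the property
  \begin{equation}\label{eq:pathproperty}
    \frac{\d\langle S\rangle_t}{\d t}\geq(\sigma^2\lambda^u)(t,S_t)\qquad\text{for almost all }t\in\mathcal T.
  \end{equation}
  On the event $D:=\{\sup_{t\leq2}|B_t|\leq y_0\}$ we have $V=1$. Given $D$, the process $S^{u'}$ is a continuous martingale with $\d\langle S^{u'}\rangle_t=(\sigma^2\lambda^{u'})(t,S^{u'}_t)\dd t$. By \eqref{eq:fbound}, this coefficient is bounded and bounded away from zero on compact subsets of $(1,2]\times J$. The support theorem for non-degenerate It\^o processes \cite[Sec.~I.8]{Bass} gives $\P(S^{u'}_t\in I\,|\,D)>0$ for every $t\in\mathcal T$. By Fubini's theorem, $S^{u'}$ violates \eqref{eq:pathproperty} with positive probability. Hence the two laws are different.
\end{proof}

\begin{remark}
  Proposition~\ref{prop:memory} also gives an instability result for bounded smooth models. The variance processes defined by $f^{n,+}$ and $f^{n,-}$ have uniformly bounded means, and their paths coincide with probability tending to one. Nevertheless, for any calibrated solutions, the two prices $\Psi$ of one fixed claim differ by at least $12\eps$.
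\end{remark}

\appendix

\section{Auxiliary results for the construction of calibrated solutions}\label{sec:appendix}

The following is the one-dimensional case of the parabolic Aleksandrov estimate of Krylov and Tso~\cite{Tso}. We recall the short proof.

\begin{lemma}\label{lem:ABP}
  Let $w$ be continuous on $Q=[t,t']\times[-R,R]$, and let $w\leq b$ where $u=t$ or $|x|=R$. Suppose that $\partial_uw\leq p$ and $-w''\leq q$ as distributions, for bounded measurable $p,q\geq0$. Then $w\leq b+(2R\iint_Qpq)^{1/2}$ on $Q$.
\end{lemma}

\begin{proof}
  Mollification preserves the two inequalities on slightly smaller rectangles, and the products of the mollified $p$ and $q$ converge in $L^1$. So we may assume that $w$ is smooth, $b=0$ and $M:=\max w>0$.

  Let $R|\xi|<h<M-R|\xi|$. The function $w(u,x)-\xi x-h$ is negative where $u=t$ or $|x|=R$, and positive somewhere. At a point where it first vanishes we have $w'=\xi$, $w-xw'=h$, $\partial_uw\geq0$ and $w''\leq0$. Thus the map $(w',w-xw')$ sends $\{\partial_uw\geq0,\,w''\leq0\}$ onto a set of area at least $M^2/(2R)$. On the former set, its Jacobian has absolute value $|w''\partial_uw|\leq pq$. The area formula gives the claim.
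\end{proof}

\subsection{Lattice Models and Their Limits}\label{subsec:lattice}

Let $F\geq1/32$ be bounded and continuous with $F=1$ for $t\leq t_\circ$, and let $V_t=F(t,B_t)$. A \textit{grid} is a finite set $\Lambda\subset J$ of consecutive points of $\delta\mathbb Z$. Write $x\sim y$ for neighbours in $\Lambda$, and
\[
  \Delta h(x):=\delta^{-2}\sum_{y\sim x}\big(h(y)-h(x)\big),\qquad\langle h,\tilde h\rangle:=\delta\sum_{x\in\Lambda}h(x)\tilde h(x).
\]
Let $e_x$ be the piecewise affine interpolation of $\1_{\{x\}}$, extended by constants beyond the ends of $\Lambda$. Then $\bar m(t,x):=\delta^{-1}\int e_x(y)\rho(t,y)\dd y$ is positive, $\langle\bar m,1\rangle=1$, and Dupire's equation gives $\partial_t\bar m=\Delta\phi$. For a random function $m$ on $[t_\circ,T]\times\Lambda$ consider
\begin{equation}\label{eq:lattice}
  \partial_tm=\Delta(\phi\,\vartheta),\qquad\vartheta:=\frac{Vm}{\E[Vm]},\qquad m(t_\circ)=\bar m(t_\circ).
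\end{equation}

If the denominator is replaced by $\E[Vm]\vee(\bar m/64)$, the right-hand side is locally Lipschitz and of linear growth on $L^\infty(\Omega)^\Lambda$. Picard iteration gives a unique solution, which is adapted to $B$ and depends continuously on $F$ in the supremum norm. It is positive, as it solves the forward equation of a Markov chain with bounded rates. As long as the cut-off is inactive we have $\E[m]=\bar m$, and so $\E[Vm]\geq\bar m/32$. Hence the cut-off never becomes active, and \eqref{eq:lattice} is well-posed. Put
\[
  \lambda:=\bar m/\E[Vm]\in(0,32].
\]
We extend $\lambda$ between grid points by interpolating $\sqrt\lambda$ affinely, and set $\lambda:=1$ for $t<t_\circ$.

The \textit{lattice model} is the following process $S$. Before time $t_\circ$ it is the local volatility model, independent of $B$. At time $t_\circ$ it moves to $x\in\Lambda$ with probability $e_x(S_{t_\circ-})$. Afterwards, given $B$, it jumps to each neighbour at rate $\delta^{-2}V\lambda\phi/\bar m$. Its conditional law at time $t\geq t_\circ$ is $\delta m(t,\cdot)$, and its law is $\delta\bar m(t,\cdot)$.

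The proof of the next lemma differentiates the mutual information between $S_t$ and $B$. Mutual information is also the basis of~\cite{MI}, and we claim no priority for this technique.

\begin{lemma}\label{lem:compact}
  Let $F_n$ be as above and converge locally uniformly to a function $F$ with $\E[F(t,B_t)]<\infty$ for all $t$. Suppose that
  \begin{equation}\label{eq:log}
    \sup_n\int_0^T\sup_y|\log F_n(t,y)|\dd t<\infty.
  \end{equation}
  Let $S^n$ be the lattice models for $F_n$ on grids that exhaust $J$ and have mesh tending to zero. Then, along a subsequence, $(S^n,B)$ converges in law to $(S,B)$, where $S$ is a strong calibrated solution for $F$. Its function $\lambda$ is the weak limit of the functions $\lambda_n$, and is continuous in $x$ for almost all $t$. With this $\lambda$ fixed, pathwise uniqueness holds for $\d S_t=\sigma(t,S_t)\sqrt{\lambda(t,S_t)V_t}\dd W_t$.
\end{lemma}

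\begin{proof}
  \textit{Step 1: an a priori estimate.} We drop the index $n$. The function $\mathcal I(t):=\E\langle m,\log(m/\bar m)\rangle$ is non-negative and vanishes at $t_\circ$. We have $m/\bar m=\vartheta/(\lambda V)$, and $V$ does not depend on $x$. Using conservation of mass and $\E[\vartheta]=1$, we find
  \[
    \frac{\d\mathcal I}{\d t}=\E\big\langle\Delta(\phi\vartheta),\log(m/\bar m)\big\rangle=-\frac1\delta\sum_{x}\sum_{y\sim x}\phi(x)\,\E\Big[\vartheta(x)\log\frac{\vartheta(x)}{\vartheta(y)}\Big]-\langle\partial_t\bar m,\log\lambda\rangle.
  \]
  The last term is bounded in absolute value by $\|\partial_t\rho\|_{L^1}\sup_y|\log F_n(t,y)|$. Relative entropy dominates the squared Hellinger distance, and $\lambda=\E[\vartheta/V]$. By the triangle inequality in $L^2(\Omega)$,
  \[
    \Big|\sqrt{\lambda(x)}-\sqrt{\lambda(y)}\Big|^2\leq32\,\E\Big[\Big(\sqrt{\vartheta(x)}-\sqrt{\vartheta(y)}\Big)^2\Big]\leq32\,\E\Big[\vartheta(x)\log\frac{\vartheta(x)}{\vartheta(y)}\Big].
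  \]
  Integrate in time and use (M1) and \eqref{eq:log}. For every compact interval $J'\subset J$ we obtain
  \begin{equation}\label{eq:H1}
    \limsup_{n\to\infty}\int_0^T\!\!\int_{J'}\big|\partial_x\sqrt{\lambda_n}\big|^2\dd x\dd t<\infty.
  \end{equation}

  Along a subsequence, $\lambda_n$ therefore converges to some $\lambda$ with values in $[0,32]$, weakly in $L^2(0,T;H^1(J'))$ for every $J'$. In particular, $\lambda_n(\cdot,x)\to\lambda(\cdot,x)$ weakly in $L^2(0,T)$ for each~$x$. The integral in \eqref{eq:H1} is a convex lower semicontinuous function of $\lambda_n$, so it is finite for $\lambda$. By the Cauchy--Schwarz inequality,
  \begin{equation}\label{eq:holder}
    \Big|\sqrt{\lambda(t,x)}-\sqrt{\lambda(t,y)}\Big|^2\leq\ell(t)|x-y|,\qquad x,y\in J',
  \end{equation}
  with $\ell\in L^1(0,T)$. For large $n$ the same holds for $\lambda_n$, with functions $\ell_n$ bounded in $L^1$.
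  \smallskip

  \textit{Step 2: passage to the limit.} On $\{\sup_{t\leq T}|B_t|\leq M\}$ the processes $V^n$ are uniformly bounded. Moreover $\phi/\bar m\to\sigma^2/2$ locally uniformly. So, for large $n$ and inside a given compact subset of $J$, the chain is a martingale with vanishing jumps and with infinitesimal variance at most $c_M\sigma^2$. Dynkin's formula for $x^2$ if $J=\R$, and for $\log^2\operatorname{dist}(x,\partial J)$ otherwise, shows that it leaves a large compact set with small probability. Hence $(S^n,B)$ is tight, with continuous $J$-valued limits of $S^n$. By Skorokhod's representation, we may assume that a subsequence converges uniformly, almost surely, to some $(S,B)$. Then also $V^n\to V$ uniformly.

  For $h\in C_c^\infty(J)$ and $t\geq t_\circ$ we claim that, almost surely,
  \[
    \int_{t_\circ}^tV^n_u\Big(\frac{\lambda_n\phi}{\bar m}\Delta h\Big)(u,S^n_u)\dd u\longrightarrow\frac12\int_{t_\circ}^tV_u\big(\lambda\sigma^2h''\big)(u,S_u)\dd u.
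  \]
  All factors except $\lambda_n$ converge uniformly. In the arguments of $\lambda_n$ and $\lambda$, replace the paths by a step function uniformly close to $S$. By \eqref{eq:holder} the error is small, uniformly in large~$n$. For a step function, the claim follows from the weak convergence of $\lambda_n(\cdot,x)$.

  Test the martingale property against bounded continuous functionals of the past of $S$ and of the whole path of $B$ which vanish when $\sup_t|B_t|$ is large. We conclude that, given $B$, the process $S$ is a continuous martingale with $\d\langle S\rangle_t=(\sigma^2\lambda)(t,S_t)V_t\dd t$. Its marginal densities are $\rho(t,\cdot)$. Finally, the future increments of $B$ are independent of the past of $(S^n,B)$, and this property passes to the limit.
  \smallskip

  \textit{Step 3: identification.} As in \eqref{eq:flux}, It\^o's formula gives $\partial_tC=\phi\,\lambda\,\E[V_t\,|\,S_t=x]$. Since also $\partial_tC=\phi$, we get $\lambda=1/\E[V_t\,|\,S_t=x]>0$ almost everywhere. The process $W:=\int(\sigma^2\lambda V)^{-1/2}\dd S$ is a Brownian motion given $B$. Hence $(W,B)$ is a planar Brownian motion in the filtration of $(S,B)$, and $S$ is a calibrated solution.

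  After localization in $S$ and $B$, \eqref{eq:holder} is the condition of Yamada and Watanabe~\cite{YW} for pathwise uniqueness, with a constant that is integrable in time. Weak existence and pathwise uniqueness imply that $S$ is strong.
\end{proof}

\end{document}
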